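\documentclass[12pt,reqno]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\def\bR{\mathbb{R}}
\def\bM{\mathbb{M}}
\def\cC{\mathcal{C}}
\def\one{\mathbf{1}}
\def\Tr{\mathrm{Tr}\,}
\def\diag{\mathrm{diag}}
\def\St{\mathrm{St}}
\def\eps{\varepsilon}
\def\la{\langle}
\def\ra{\rangle}

\begin{document}
\baselineskip=15pt

\title{Self-dual anti-norms and self-adjoint means}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
The self-dual anti-norms on the positive orthant are determined in every dimension. This
solves a problem of Protasov, who settled the case of the plane. The tool is a bijection
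between anti-norms and means that are both concave and inverse-concave, under which duality
becomes $M(a)\mapsto1/M(a^{-1})$. For $n\ge3$ we obtain an infinite-dimensional family of
self-dual symmetric anti-norms on $n\times n$ matrices besides the Minkowski functional.
For $n=3$, one of them is the length of a Steiner tree. We also prove that polyhedral
self-dual anti-norms are dense among the self-dual ones, and that none of them is symmetric
when $n\ge2$.
\end{abstract}

\section{Introduction}

The Euclidean norm is the only norm on $\bR^n$ that coincides with its dual. For concave
functionals the Cauchy-Schwarz inequality is reversed, and the best known example is
\begin{equation}\label{F-1.1}
\Tr AB\ge n\,{\det}^{1/n}A\;{\det}^{1/n}B
\end{equation}
for $A,B\in\bM_n^+$, the positive semidefinite $n\times n$ matrices. Bourin and Hiai
\cite[Section 6]{BH2} developed a duality for their symmetric anti-norms, in which
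\eqref{F-1.1} and its optimality say that the Minkowski functional $\sqrt n\det^{1/n}$ is
its own dual.

The underlying notion concerns vectors. An {\it anti-norm} on $\bR_+^n:=[0,\infty)^n$ is a
continuous function $f\ge0$, not identically zero, such that
$$
f(tx)=tf(x),\qquad f(x+y)\ge f(x)+f(y),\qquad t\ge0,\quad x,y\in\bR_+^n.
$$
It is concave, non-decreasing, and positive on $\bR_{++}^n:=(0,\infty)^n$. Its {\it dual} is
\begin{equation}\label{F-1.2}
f^*(y):=\inf\{\la x,y\ra: x\in\bR_+^n,\ f(x)\ge1\},
\end{equation}
the largest function for which $\la x,y\ra\ge f(x)f^*(y)$. Which anti-norms satisfy $f^*=f$\,?

This question is due to Protasov \cite{Pr}. He found infinitely many solutions for each
$n\ge2$, described all of them for $n=2$, and left the classification for $n\ge3$ as an
open problem. He also showed that $\sqrt{2x_1x_2}$ is the only permutation-invariant
solution in the plane, and asked about the corresponding statement in higher dimensions.
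Further solutions, in particular polyhedral ones, were constructed by Makarov \cite{Ma} and
by Makarov and Protasov \cite{MP}. The construction of \cite{MP} is exhaustive for $n=2$,
but, as shown there, not for $n\ge3$. Fixed points of general order-reversing dualities
are studied in \cite{ASW} in terms of maximal sets. We know of no earlier parametrization of
all the solutions for any $n\ge3$.

Sections 2 and 3 give such a parametrization. We prove that the self-dual anti-norms are
exactly the functions
\begin{equation}\label{F-1.3}
f(x)=\inf_{a\in\bR_{++}^n}\Biggl\{M(a)\sum_{i=1}^n\frac{x_i^2}{a_i}\Biggr\}^{1/2},
\end{equation}
where $M$ is a positive, concave, homogeneous function with
\begin{equation}\label{F-1.4}
M(a_1,\dots,a_n)\,M(a_1^{-1},\dots,a_n^{-1})=1,
\end{equation}
and that $M$ is determined by $f$. In logarithmic coordinates, \eqref{F-1.4} only says that
a function is odd. It can therefore be solved freely, unlike the equation $f^*=f$.

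Section 4 deals with symmetric anti-norms and answers Protasov's second question. The
Minkowski functional is the only self-dual one if and only if $n\le2$. For $n\ge3$ there is
an infinite-dimensional family of optimal inequalities of the form \eqref{F-1.1}.
Section 5, which can be read almost independently, is about the polyhedral case.

Our method has parallels with two ideas of \cite{BH2}. One is to produce anti-norms as envelopes
of weighted power means of negative order, as in their construction of derived anti-norms.
The other is to work with functions that are concave in two systems of coordinates at once,
and to use the stability of such a class under geometric means. Here the envelopes are made
of harmonic means, and the second coordinates are the reciprocals. The resulting transform
is not new for polyhedral anti-norms: it is Duffin's extremal length \cite{Du}, and
Lemma \ref{L-2.6} below is its known behavior under Fulkerson's blocking duality
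\cite{Fu,ACFP}. The unweighted case of that lemma was applied to self-blocking clutters in
\cite{ACL}. What we add is the exact range of the transform, and its use to solve $f^*=f$.
The argument has a model in Moreau's description of envelopes of convex functions
\cite{Mo} and in the proximal average \cite{BGLW}.

Products, quotients and powers of vectors are taken entrywise, and $\one:=(1,\dots,1)$.
For $a\in\bR_{++}^n$ we put $|x|_a^2:=\sum_ix_i^2/a_i$, so that
\begin{equation}\label{F-1.5}
\la x,y\ra\le|x|_a\,|y|_{a^{-1}}.
\end{equation}
A {\it conic body} is a non-empty closed convex set $K\subset\bR_+^n\setminus\{0\}$ with
$K+\bR_+^n=K$. The {\it polar} of $S\subset\bR_+^n$ is
$$
S^\circ:=\{y\in\bR_+^n:\la x,y\ra\ge1\ \mbox{for all }x\in S\},
$$
and $K$ is {\it autopolar} if $K^\circ=K$. We shall use the following basic facts; see
\cite{Pr}, and \cite{BH1,BH2} for the symmetric case.

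\begin{theorem}\label{T-1.1}
The map $f\mapsto K_f:=\{x:f(x)\ge1\}$ is a bijection from the anti-norms onto the conic
bodies. The dual $f^*$ is an anti-norm, $K_{f^*}=K_f^\circ$, and $f^{**}=f$. Moreover, the
infimum of a non-empty family of linear forms with non-negative coefficients is an
anti-norm on $\bR_+^n$, unless it is identically zero.
\end{theorem}

In the last statement, upper semicontinuity is clear. Lower semicontinuity follows from
monotonicity and homogeneity, since $x^{(l)}\to x$ in $\bR_+^n$ forces
$x^{(l)}\ge(1-\eps)x$ for large $l$.

\section{Anti-norms and inverse-concave means}

By a {\it mean} we understand a function $M:\bR_{++}^n\to(0,\infty)$ that is homogeneous of
degree one; no normalization is imposed. As in the Kubo-Ando theory \cite{KA}, its
{\it adjoint} is
$$
M^\dagger(a):=1/M(a^{-1}),
$$
and $M$ is {\it self-adjoint} if $M^\dagger=M$, that is, if \eqref{F-1.4} holds. One calls
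$M$ {\it inverse-concave} when $M^\dagger$ is concave; see \cite{An}. Let $\cC_n$ be the
class of means that are both concave and inverse-concave. If $M,N\in\cC_n$ and
$0\le t\le1$, then $M^\dagger$ and $M^{1-t}N^t$ belong to $\cC_n$, because a weighted
geometric mean of positive concave functions is concave.

\begin{definition}\label{D-2.1}
The {\it mean associated with an anti-norm} $f$ is
\begin{equation}\label{F-2.1}
\widehat f(a):=\max_{x\in\bR_+^n\setminus\{0\}}\frac{f(x)^2}{|x|_a^2}
=\Bigl\{\min_{x\in K_f}|x|_a^2\Bigr\}^{-1},\qquad a\in\bR_{++}^n.
\end{equation}
\end{definition}

Thus $\widehat f$ is the upper envelope of the weighted harmonic means
$a\mapsto(\sum_ix_i^2/a_i)^{-1}$, $x\in K_f$.

\begin{example}\label{E-2.2}
The dual anti-norms $\sum_ix_i$ and $\min_ix_i$ have the associated means $\sum_ia_i$ and
$(\sum_ia_i^{-1})^{-1}$. More generally, let $f(x)$ be the distance between two vertices of
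a connected graph with edge lengths $x_i$. Then $\widehat f(a)$ is the effective resistance
between these vertices for the edge resistances $a_i$, see \cite{Du}.
\end{example}

\begin{example}\label{E-2.3}
For a probability vector $p$, let
$$
g_p(x):=\prod_{i:\,p_i>0}\bigl(x_i/\sqrt{p_i}\,\bigr)^{p_i}.
$$
The arithmetic-geometric mean inequality gives $g_p(x)^2\le|x|_a^2\prod_ia_i^{p_i}$, with
equality at $x=\sqrt{pa}$. Hence $\widehat{g_p}(a)=\prod_ia_i^{p_i}$.
\end{example}

The main result of this section says that nothing is lost in passing from $f$ to
$\widehat f$, and it identifies the means that occur.

\begin{theorem}\label{T-2.4}
The map $f\mapsto\widehat f$ is a bijection from the set of anti-norms on $\bR_+^n$ onto
$\cC_n$, and
\begin{equation}\label{F-2.2}
\widehat{f^*}=\bigl(\widehat f\,\bigr)^\dagger.
\end{equation}
Every $M\in\cC_n$ has a locally Lipschitz gradient. The anti-norm $f$ with $\widehat f=M$ is
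\begin{equation}\label{F-2.3}
f(x)=\inf_{a\in\bR_{++}^n}\sqrt{M(a)}\,|x|_a
=\inf_{a\in\bR_{++}^n}\Bigl\la x,\sqrt{\nabla M(a)}\Bigr\ra,
\end{equation}
and it satisfies
\begin{equation}\label{F-2.4}
f\Bigl(\sqrt{\nabla M^\dagger(b)}\Bigr)=1,\qquad b\in\bR_{++}^n.
\end{equation}
\end{theorem}

Since $(M^{1-t}N^t)^\dagger=(M^\dagger)^{1-t}(N^\dagger)^t$, the theorem at once provides
a geometric mean of anti-norms that commutes with duality.

\begin{cor}\label{C-2.5}
For anti-norms $f,g$ and $0\le t\le1$, there is a unique anti-norm $f\,\#_t\,g$ whose
associated mean is $\widehat f^{\,1-t}\,\widehat g^{\,t}$. One has
$(f\,\#_t\,g)^*=f^*\,\#_t\,g^*$.
\end{cor}

The proof of the theorem is divided into three lemmas. Recall that a supergradient $v$ of a
concave mean $N$ at a point $a$ satisfies
\begin{equation}\label{F-2.5}
v\in\bR_+^n,\qquad N(a)=\la v,a\ra,\qquad N(c)\le\la v,c\ra\quad\mbox{for all }c\in\bR_{++}^n.
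\end{equation}
The equality comes from homogeneity, and $v\ge0$ comes from $N>0$.

\begin{lemma}\label{L-2.6}
For every anti-norm $f$, the identity \eqref{F-2.2} holds and $\widehat f\in\cC_n$.
\end{lemma}

\begin{proof}
Fix $a$ and let $x$ minimize $|\cdot|_a$ on $K_f$, so that $|x|_a^2=1/\widehat f(a)$. For
every $y\in\bR_+^n$ we have $f^*(y)\le\la x,y\ra\le|x|_a|y|_{a^{-1}}$. Hence
$\widehat{f^*}(a^{-1})\le1/\widehat f(a)$.

Since $K_f$ is convex, minimality gives $\la z,x/a\ra\ge|x|_a^2$ for all $z\in K_f$. So the
vector $y:=\widehat f(a)\,x/a$ satisfies $f^*(y)\ge1$ and $|y|_{a^{-1}}^2=\widehat f(a)$.
This yields the opposite inequality and proves \eqref{F-2.2}.

Optimizing along rays shows that
$$
\widehat f(a)=\max_{x\in\bR_+^n}\bigl\{2f(x)-|x|_a^2\bigr\}.
$$
The expression in braces is jointly concave in $(x,a)$, so $\widehat f$ is concave. The
same applies to $\widehat{f^*}$, which is the adjoint of $\widehat f$.
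\end{proof}

\begin{lemma}\label{L-2.7}
For every anti-norm $f$ and every $x\in\bR_+^n$,
$$
f(x)=\inf_{a\in\bR_{++}^n}\widehat f(a)^{1/2}\,|x|_a.
$$
\end{lemma}

\begin{proof}
Call the right-hand side $g(x)$. Then $f\le g$ by \eqref{F-2.1}. Suppose first that
$x\in\bR_{++}^n$, and let $v$ be a supergradient of $f$ at $x$. For $\eps>0$ put
$y:=v+\eps\one$ and $a:=x/y$. Then
$$
|x|_a^2=|y|_{a^{-1}}^2=\la x,y\ra.
$$
For all $z\in\bR_+^n$ we have $f(z)\le\la z,y\ra\le|z|_a|y|_{a^{-1}}$, whence
$\widehat f(a)\le\la x,y\ra$. It follows that
$g(x)\le\la x,y\ra=f(x)+\eps\la x,\one\ra$, and so $g(x)=f(x)$. For a general $x$, use
$g(x)\le g(x+\eps\one)=f(x+\eps\one)$ and the continuity of $f$.
\end{proof}

The third lemma is the main step. Its proof compares a lower and an upper bound for $M$
at an auxiliary point, and then optimizes over that point.

\begin{lemma}\label{L-2.8}
Let $M\in\cC_n$. For each $a\in\bR_{++}^n$ choose $x(a),y(a)\in\bR_+^n$ such that $x(a)^2$
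is a supergradient of $M^\dagger$ at $a^{-1}$ and $y(a)^2$ is a supergradient of $M$ at $a$.
Then
$$
f(z):=\inf_{b\in\bR_{++}^n}\la z,y(b)\ra
$$
is an anti-norm, $\widehat f=M$, and $f(x(a))=1$ for all $a$.
\end{lemma}

\begin{proof}
Applying \eqref{F-2.5} to $M^\dagger$ and to $M$ gives
\begin{equation}\label{F-2.6}
\frac1{|x(a)|_c^2}\le M(c)\le|y(b)|_{c^{-1}}^2,\qquad a,b,c\in\bR_{++}^n,
\end{equation}
with equality on the left when $c=a$ and on the right when $c=b$. Fix $a,b$ and write
$x=x(a)$, $y=y(b)$. Take $c:=(x+\eps\one)/(y+\eps\one)$ with $\eps>0$. Both $|x|_c^2$ and
$|y|_{c^{-1}}^2$ are then at most $\la x+\eps\one,y+\eps\one\ra$, while their product is at
least $1$ by \eqref{F-2.6}. Letting $\eps\searrow0$, we obtain
$$
\la x(a),y(b)\ra\ge1,\qquad a,b\in\bR_{++}^n.
$$
Therefore $f(x(a))\ge1$, and $f$ is an anti-norm by Theorem \ref{T-1.1}. Moreover,
$$
\widehat f(a)\ge|x(a)|_a^{-2}=M(a).
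$$
On the other hand, for all $z\in\bR_+^n$,
$$
f(z)\le\la z,y(a)\ra\le|z|_a\,|y(a)|_{a^{-1}}=\sqrt{M(a)}\,|z|_a.
$$
This gives $\widehat f(a)\le M(a)$ and, on taking $z=x(a)$, also $f(x(a))\le1$.
\end{proof}

\noindent
{\it Proof of Theorem \ref{T-2.4}.}\enspace
By Lemma \ref{L-2.6}, the map takes its values in $\cC_n$ and satisfies \eqref{F-2.2}. It is
injective by Lemma \ref{L-2.7} and surjective by Lemma \ref{L-2.8}.

By \eqref{F-2.6}, each $M\in\cC_n$ is a supremum of functions $h(c)=|x|_c^{-2}$. With the
probability vector $q:=h(c)\,x^2/c$ one computes
$$
c_ic_j\,\partial_i\partial_jh(c)=2h(c)(q_iq_j-\delta_{ij}q_i).
$$
Since $h\le M$, these Hessians are locally bounded, uniformly in $h$. Thus $M$ is locally
semiconvex. A function that is both concave and locally semiconvex has a locally Lipschitz
gradient, see \cite[Section 3.3]{CS}. The same holds for $M^\dagger$. The supergradients in
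Lemma \ref{L-2.8} are therefore gradients, and \eqref{F-2.3} and \eqref{F-2.4} follow from
Lemmas \ref{L-2.7} and \ref{L-2.8}.\qed

\section{Self-dual anti-norms}

We can now solve the classification problem. Condition (ii) below gives a one-to-one
parametrization, (iii) produces all the solutions from a parameter subject to no equation,
and (iv) is the differential form of (ii).

\begin{theorem}\label{T-3.1}
For a function $f$ on $\bR_+^n$, the following conditions are equivalent:
\begin{itemize}
\item[\rm(i)] $f$ is a self-dual anti-norm;
\item[\rm(ii)] $f$ is given by \eqref{F-1.3} for a concave self-adjoint mean $M$;
\item[\rm(iii)] $f=g\,\#_{1/2}\,g^*$ for some anti-norm $g$, that is,
$$
f(x)=\inf_{a\in\bR_{++}^n}
\biggl\{\frac{\widehat g(a)}{\widehat g(a^{-1})}\biggr\}^{1/4}|x|_a\,;
$$
\item[\rm(iv)] $f$ is given by \eqref{F-1.3} with $M(a)=\exp\chi(\log a)$, where $\chi$ is an
odd function on $\bR^n$ whose gradient $p=\nabla\chi$ is locally Lipschitz and satisfies
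\begin{equation}\label{F-3.1}
\sum_{i=1}^np_i=1,\qquad\nabla^2\chi\le\diag(p)-pp^T\quad\mbox{almost everywhere}.
\end{equation}
\end{itemize}
The functions $M$ in {\rm(ii)} and $\chi$ in {\rm(iv)} are unique, and $M=\widehat f$.
\end{theorem}

\begin{proof}
A concave self-adjoint mean belongs to $\cC_n$. By Theorem \ref{T-2.4}, an anti-norm $f$ is
self-dual if and only if $\widehat f$ is self-adjoint. This proves (i) $\Leftrightarrow$
(ii) and the uniqueness.

By Corollary \ref{C-2.5}, the dual of $g\,\#_{1/2}\,g^*$ is $g^*\,\#_{1/2}\,g$, which is the
same anti-norm. Conversely, $f=f\,\#_{1/2}\,f^*$ when $f$ is self-dual. Hence (i)
$\Leftrightarrow$ (iii), the displayed formula being \eqref{F-2.3}.

Finally, write $M(a)=\exp\chi(\log a)$. In both (ii) and (iv) the gradient is locally
Lipschitz. The relation \eqref{F-1.4} means that $\chi$ is odd, and homogeneity of $M$ means
that $\sum_ip_i=1$. A function with a locally Lipschitz gradient is concave if and only if
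its Hessian is negative semidefinite almost everywhere, and
$$
a_ia_j\,\partial_i\partial_jM=M\,(\partial_i\partial_j\chi+p_ip_j-\delta_{ij}p_i).
$$
Thus (ii) $\Leftrightarrow$ (iv).
\end{proof}

In particular, every small odd perturbation of the geometric mean is allowed. We write
$\bar w:=\frac1n\sum_iw_i$, and $\|\cdot\|$ denotes the operator norm.

\begin{cor}\label{C-3.2}
Let $\psi$ be an odd $C^2$ function on $\bR^n$ such that $\psi(w+t\one)=\psi(w)$ for all
$w,t$, and
$$
|\partial_i\psi|\le\frac1{2n}\quad(1\le i\le n),\qquad\|\nabla^2\psi\|\le\frac1{2n}.
$$
Then $\chi(w)=\bar w+\psi(w)$ defines a self-dual anti-norm by Theorem \ref{T-3.1}\,{\rm(iv)}.
Different functions $\psi$ give different anti-norms.
\end{cor}

\begin{proof}
Here $p=\nabla\chi$ is a probability vector with all $p_i\ge1/2n$. The matrices on both sides
of the inequality in \eqref{F-3.1} annihilate $\one$. For $h\perp\one$,
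$$
\la h,(\diag(p)-pp^T)h\ra=\min_{t\in\bR}\sum_ip_i(h_i-t)^2
\ge\frac{\la h,h\ra}{2n}\ge\la h,\nabla^2\psi\,h\ra.\qedhere
$$
\end{proof}

\begin{example}\label{E-3.3}
Let $n=2$ and write $\chi(w)=\bar w+\psi(w_1-w_2)$ with $\psi$ odd. Since $\psi'$ is even
and $\psi''$ is odd, \eqref{F-3.1} is equivalent to
$$
|\psi''|\le\tfrac14-(\psi')^2.
$$
On an interval where $|\psi'|<\frac12$, put $\psi'=\frac12\tanh(\theta/2)$. The condition
becomes $|\theta'|\le1$, so $\theta$ cannot blow up and the interval extends to all of
$\bR$. The only other solutions are $\psi'\equiv\pm\frac12$, which give $f=x_1$ and $f=x_2$.
Hence the remaining self-dual anti-norms in the plane correspond bijectively to the even
$1$-Lipschitz functions $\theta$. This is another form of the planar classification of
\cite{Pr}.
\end{example}

The self-dual anti-norms $g_p$ of Example \ref{E-2.3} were found in \cite{Pr}. They turn out
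to be characterized by double concavity in the sense of \cite{BH2}.

\begin{prop}\label{P-3.4}
A self-dual anti-norm $f$ satisfies $f(\sqrt{xy})\ge\sqrt{f(x)f(y)}$ for all
$x,y\in\bR_+^n$ if and only if $f=g_p$ for a probability vector $p$.
\end{prop}

\begin{proof}
Each $g_p$ satisfies the inequality with equality. Conversely, assume the inequality. If
$x,y\in K_f$, then $\sqrt{xy}\in K_f$, and
$|\sqrt{xy}|_{\sqrt{ab}}^2\le|x|_a|y|_b$ by the Cauchy-Schwarz inequality. Minimizing over
$x$ and $y$ in \eqref{F-2.1} gives
$\widehat f(\sqrt{ab})\ge\{\widehat f(a)\widehat f(b)\}^{1/2}$. So $\chi$ is concave. Being
odd, it is linear. Its constant gradient $p$ is a probability vector by \eqref{F-2.5} and
\eqref{F-3.1}. Thus $\widehat f=\widehat{g_p}$, and $f=g_p$.
\end{proof}

\section{Symmetric anti-norms}

A {\it symmetric anti-norm} on $\bM_n^+$ is a continuous, non-negative, homogeneous and
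superadditive functional $\|\cdot\|_!$ that is invariant under unitary conjugation; we
exclude the zero functional. These are exactly the functionals $\|A\|_!=f(\lambda(A))$,
where $f$ is a permutation-invariant anti-norm on $\bR_+^n$ and $\lambda(A)$ lists the
eigenvalues in decreasing order \cite[Proposition 3.2]{BH1}. The dual anti-norm
$$
\|A\|_!':=\inf\{\Tr AB:B\in\bM_n^+,\ \|B\|_!=1\}
$$
is equal to $f^*(\lambda(A))$, see the proof of \cite[Proposition 6.1]{BH2}. So the next
result applies equally to permutation-invariant anti-norms on $\bR_+^n$.

\begin{theorem}\label{T-4.1}
The self-dual symmetric anti-norms on $\bM_n^+$ correspond bijectively to the
permutation-invariant, concave, self-adjoint means $M$, through
\begin{equation}\label{F-4.1}
\|A\|_!=\inf_{Z>0}\bigl\{M(\lambda(Z))\,\Tr AZ^{-1}A\bigr\}^{1/2}.
\end{equation}
For $n\le2$, the only one is $\sqrt n\det^{1/n}$. For $n\ge3$, let $\varphi$ be any odd $C^2$
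function on $\bR$ with $\varphi'(0)=0$, $|\varphi'|\le1/4n$ and $|\varphi''|\le1/2n$. Then
$$
M_\varphi(a):=G(a)\exp\sum_{i=1}^n\varphi\Bigl(\log\frac{a_i}{G(a)}\Bigr),
\qquad G(a):=(a_1\cdots a_n)^{1/n},
$$
is such a mean, and different functions $\varphi$ give different anti-norms.
\end{theorem}

\begin{proof}
By \eqref{F-2.1} and \eqref{F-2.3}, $f$ is permutation-invariant if and only if $\widehat f$
is. The right-hand side of \eqref{F-4.1} equals \eqref{F-1.3} at $x=\lambda(A)$. Indeed,
$\Tr A^2Z^{-1}\ge\sum_i\lambda_i(A)^2/\lambda_i(Z)$, and every term of the infimum
\eqref{F-1.3} is attained by a $Z$ commuting with $A$. The first assertion now follows from
Theorem \ref{T-3.1}.

The case $n=1$ is trivial. For $n=2$, symmetry, homogeneity and \eqref{F-1.4} give
$$
M(a_1,a_2)=M(a_2,a_1)=a_1a_2\,M(a_1^{-1},a_2^{-1})=a_1a_2/M(a_1,a_2).
$$
Hence $M=G$, and $f=\sqrt2\,G$ by Example \ref{E-2.3}.

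Let $n\ge3$, let $P$ be the orthogonal projection onto $\one^\perp$, and put
$\psi(w):=\sum_i\varphi((Pw)_i)$. Then
$$
\nabla\psi=P\varphi'(Pw),\qquad\nabla^2\psi=P\,\diag(\varphi''(Pw))\,P,
$$
so Corollary \ref{C-3.2} applies, and the corresponding mean is $M_\varphi$. Suppose that
$M_{\varphi_1}=M_{\varphi_2}$. Evaluating at $w=(s,t,-s-t,0,\dots,0)$ shows that
$\varphi_1-\varphi_2$ is additive, hence linear. Its derivative vanishes at $0$, so
$\varphi_1=\varphi_2$.
\end{proof}

Thus, for $n\ge3$, self-duality does not characterize the Minkowski functional among the
symmetric anti-norms. By Proposition \ref{P-3.4}, it does so among the geometrically
concave ones. There are also algebraic examples.

\begin{example}\label{E-4.2}
Let $e_j$ be the $j$th elementary symmetric polynomial. For an integer $k$ with
$0\le k<n/2$, put
$$
M_k:=(e_{n-k}/e_k)^{1/(n-2k)}.
$$
This is the geometric mean of the ratios $e_j/e_{j-1}$, $k<j\le n-k$, which are concave on
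$\bR_{++}^n$ by the Marcus-Lopes inequality \cite{ML}. It is self-adjoint because
$e_j(a^{-1})=e_{n-j}(a)/e_n(a)$. So each $M_k$ defines a self-dual symmetric anti-norm. The
case $k=0$ is the Minkowski functional. For $k\ge1$ we get a different one, since
$M_k(t,1,\dots,1)$ does not tend to $0$ as $t\searrow0$.
\end{example}

For $n=3$ and $k=1$ this anti-norm can be computed. Define $\St$ on $\bR_+^3$ by
$$
\St(x):=x_i+x_j\qquad\mbox{if $x_l^2\ge x_i^2+x_ix_j+x_j^2$, where $\{i,j,l\}=\{1,2,3\}$}.
$$
If none of these three inequalities holds, then $x_1,x_2,x_3$ are the sides of a triangle
whose angles are all less than $2\pi/3$. With $\Delta$ denoting its area, we then put
$$
\St(x):=\Bigl\{\tfrac12(x_1^2+x_2^2+x_3^2)+2\sqrt3\,\Delta\Bigr\}^{1/2}.
$$
Whenever the $x_i$ are the sides of a triangle, $\St(x)$ is the classical expression for the
length of the shortest network joining its vertices, the Steiner tree.

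\begin{prop}\label{P-4.3}
The function $\St$ is the self-dual anti-norm with associated mean $e_2/e_1$. In
particular, for all $A,B\in\bM_3^+$,
$$
\Tr AB\ge\St(\lambda(A))\,\St(\lambda(B)),
$$
and for no $A$ can the factor $\St(\lambda(A))$ be increased.
\end{prop}

\begin{proof}
Let $f$ be the anti-norm with $\widehat f=M=M^\dagger=e_2/e_1$. For $b\in\bR_+^3$ put
$$
\ell_l(b):=(b_i^2+b_ib_j+b_j^2)^{1/2},\qquad\{i,j,l\}=\{1,2,3\}.
$$
Differentiation gives $\sqrt{\nabla M(b)}=\ell(b)/e_1(b)$. By \eqref{F-2.4} and continuity,
\begin{equation}\label{F-4.2}
f(\ell(b))=b_1+b_2+b_3,\qquad b\in\bR_+^3.
\end{equation}

A triangle with all angles less than $2\pi/3$ has an interior point, the Fermat point, from
which each side is seen under the angle $2\pi/3$. Let $b_1,b_2,b_3$ be the distances from
that point to the vertices. Then the sides are $x=\ell(b)$ and the area is
$\Delta=\frac{\sqrt3}4e_2(b)$. Consequently
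$$
\St(x)^2=\sum_ib_i^2+\tfrac12e_2(b)+\tfrac32e_2(b)=e_1(b)^2=f(x)^2.
$$

By symmetry, it remains to treat the case $x_3^2\ge x_1^2+x_1x_2+x_2^2$. Then
$x\ge\ell(x_2,x_1,0)$, so $f(x)\ge x_1+x_2$ by \eqref{F-4.2}. On the other hand,
\eqref{F-2.3} with $a=b^{-1}$ reads
$$
f(x)^2=\inf_{b\in\bR_{++}^3}\frac{e_1(b)}{e_2(b)}\sum_ib_ix_i^2.
$$
Taking $b=(1/x_1,1/x_2,\eps)$ and letting $\eps\searrow0$ gives $f(x)\le x_1+x_2$ whenever
$x_1,x_2>0$, and hence for all $x$ by continuity.
\end{proof}

Unlike \eqref{F-1.1}, this inequality is non-trivial for singular matrices: for instance,
$\St(1,1,0)=1$.

\section{Autopolar polyhedra}

For $S\subset\bR_+^n$, let $[S]$ be the closed convex hull of $S+\bR_+^n$. Note that
$[S]^\circ=S^\circ$. A {\it conic polyhedron} is a conic body $[S]$ with $S$ finite, and the
corresponding anti-norm is called {\it polyhedral}. We say that a non-empty set
$S\subset\bR_+^n$ is {\it admissible} if $\la x,y\ra\ge1$ for all $x,y\in S$. In that case
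$[S]$ is an admissible conic body.

Every non-empty subset of an autopolar body is admissible. The next theorem shows that this
is the only obstruction, even within the class of polyhedra. The proof is a completion
procedure, in the spirit of the classical completion of a set to a body of constant width
\cite{Eg}. For the analogous polytopes under the usual polarity, see \cite{Je}.

\begin{theorem}\label{T-5.1}
Every finite admissible set $S\subset\bR_+^n$ is contained in an autopolar conic
polyhedron, which is obtained from $S$ in the $2^{n-1}$ steps \eqref{F-5.1} below.
\end{theorem}

\begin{proof}
Let $z$ be the point of $[S]$ nearest to the origin and let $r$ be its Euclidean norm. Then
$r\ge1$, since $[S]$ is admissible. The unit vector $e:=z/r$ satisfies
$\la x,e\ra\ge r\ge1$ for $x\in S$. Hence $S\cup\{e\}$ is admissible.

Extend $e$ to an orthonormal basis $e,u_1,\dots,u_{n-1}$. Let $D_1,\dots,D_N$, where
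$N=2^{n-1}$, be the polyhedra
$$
\{x\in\bR_+^n:\la x,e\ra\ge1,\ \sigma_i\la x,u_i\ra\ge0\ \mbox{for }1\le i<n\},
\qquad\sigma\in\{-1,1\}^{n-1}.
$$
They cover $\{e\}^\circ$. Expanding in this basis shows that $\la x,y\ra\ge1$ whenever $x$
and $y$ lie in the same $D_l$. Define $K_0:=[S\cup\{e\}]$ and
\begin{equation}\label{F-5.1}
K_l:=\bigl[K_{l-1}\cup(K_{l-1}^\circ\cap D_l)\bigr],\qquad l=1,\dots,N.
\end{equation}

Suppose that $K_{l-1}$ is an admissible conic polyhedron. The union in \eqref{F-5.1} is
admissible, as one sees by taking two points in its first part, two in its second part, or
one in each. Moreover, $K_{l-1}^\circ\cap D_l$ is a polyhedron contained in $\bR_+^n$, so it
may be replaced in \eqref{F-5.1} by its finite set of vertices. Thus $K_l$ is again an
admissible conic polyhedron. By induction, $K_N\subset K_N^\circ$.

Conversely, let $x\in K_N^\circ$. Since $e\in K_N$, we have $x\in D_l$ for some $l$. Since
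$K_{l-1}\subset K_N$, we also have $x\in K_{l-1}^\circ$. Hence $x\in K_l\subset K_N$.
\end{proof}

\begin{cor}\label{C-5.2}
Every self-dual anti-norm is the limit, uniformly on compact subsets of $\bR_+^n$, of a
sequence of polyhedral self-dual anti-norms.
\end{cor}

\begin{proof}
Let $f$ be self-dual. Choose finite sets $S_1\subset S_2\subset\cdots\subset K_f$ whose
union contains a dense subset of $K_f\cap F$ for every face $F$ of $\bR_+^n$, including
$\bR_+^n$ itself. Let $g_m$ be the anti-norm with $K_{g_m}=[S_m]$. By Theorem \ref{T-5.1},
there is a polyhedral self-dual anti-norm $f_m\ge g_m$. Since duality reverses order,
$$
g_m\le f_m\le g_m^*.
$$
The functions $g_m^*(y)=\min_{x\in S_m}\la x,y\ra$ decrease to $f^*(y)=f(y)$. The functions
$g_m$ increase and are bounded by $f$. If $0<t<f(x)$, then some $S_m$ contains a point
$s\le x/t$: take $s$ close to $x/f(x)$ in the smallest face containing $x$. For this $m$ we
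have $g_m(x)\ge t$. So $g_m$ increases to $f$ everywhere on $\bR_+^n$, and Dini's theorem
applies to both sequences.
\end{proof}

Such an approximation can never preserve symmetry.

\begin{prop}\label{P-5.3}
If $n\ge2$, no autopolar conic polyhedron in $\bR_+^n$ is invariant under a transitive
group $\Gamma$ of permutations of the coordinates.
\end{prop}

\begin{proof}
Suppose that $K=K_f=[V]$ is such a polyhedron, with $V$ finite. By \eqref{F-1.4} we have
$\widehat f(\one)=1$, so the point $e$ of $K$ nearest to the origin is a unit vector. It is
fixed by $\Gamma$, and therefore $e=\one/\sqrt n$.

We claim that $e+h\in K$ and $h\perp e$ imply $h=0$. For $\gamma\in\Gamma$, admissibility
gives $\la e+h,e+\gamma h\ra\ge1$, that is, $\la h,\gamma h\ra\ge0$. The vector
$\sum_\gamma\gamma h$ is $\Gamma$-invariant and orthogonal to $e$, so it vanishes. Hence all
the terms $\la h,\gamma h\ra$ are zero, in particular $\la h,h\ra$.

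The claim shows that $\la v,e\ra>1$ for every $v\in V\setminus\{e\}$. As $V$ is finite, we
get $e+h\in V^\circ=K$ for all sufficiently small $h\perp e$. This contradicts the claim.
\end{proof}

\section{Concluding remarks}

In the coordinate $\log\widehat f$, the anti-norms form a convex set on which duality acts
as the linear involution $\chi(w)\mapsto-\chi(-w)$. The self-dual anti-norms are its fixed
points, and $g\mapsto g\,\#_{1/2}\,g^*$ is the projection onto them. This explains the
change between $n=2$ and $n=3$: on $\bR^n/\bR\one$, the map $w\mapsto-w$ is induced by a
permutation only when $n\le2$. Read in the other direction, Theorem \ref{T-2.4} says that
every mean that is concave and inverse-concave, such as the speeds used for curvature flows
in \cite{An}, is the extremal length of a unique conic body.

Two questions are not settled here. We have not determined which combinatorial types occur
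among the autopolar polyhedra. Also, on $\bM_n^+$ we have treated only anti-norms that are
invariant under unitary conjugation. It would be interesting to have a local description
like \eqref{F-3.1} for all self-dual anti-norms on $\bM_n^+$, or on other self-dual cones.

\end{document}
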